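# Estimating coverage after selection, with application to the lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that when the lasso selects many variables, the data that selected them also reveal what fraction of a given set of intervals miss their targets. The design is fixed, the mean is arbitrary, and the selection is not randomized. The selected columns need only be well conditioned. The main tool is an exact decomposition of a Gaussian vector restricted to an orthant into a coarse copy and a conditionally independent holdout. From it we obtain a uniformly consistent estimator of the empirical distribution of post-selection errors, intervals whose false coverage proportion converges to the nominal level, and intervals nearly as short as those of an oracle who knows the targets. The rates are logarithmic, and we show that this is unavoidable.

## 1. Introduction

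An analyst who fits the lasso often goes on to report an interval for each selected coefficient. Since the same response chose the variables, an unknown fraction of these intervals will miss. Lee, Sun, Sun and Taylor (2016) showed how to construct intervals with exact coverage given the selected model. Those intervals can be very long, especially in large models, where every selected variable adds a constraint. In Section 7 we give a well-conditioned design in which they are at least of order $p^{1/3}$ standard errors long, even for the strongest signals.

A more direct remedy would be to estimate the distribution of the errors and make only the adjustment it calls for. In fixed dimension, the distribution of a post-selection estimator cannot be estimated uniformly consistently (Leeb and Pötscher, 2006). In high dimensions, exact descriptions of the lasso rely on a random design. We show that the empirical distribution of the errors *across the selected variables* can nevertheless be estimated, for a fixed design and uniformly over the mean.

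To state the problem, let
$$y=\mu+\varepsilon,\qquad \varepsilon\sim N(0,\sigma^2I_n),$$
with $\mu\in\mathbb R^n$ arbitrary. We take $\sigma=1$ until Section 8.1. The $n\times p$ design $X$ has unit-norm columns in general position, and $p$ may exceed $n$. Following Berk et al. (2013), the target in a model $M$ is $\beta^M=X_M^+\mu$. Its least squares estimate is $\bar\beta^M=X_M^+y$, with nominal standard errors
$$\mathrm{se}_j=\{(X_M^TX_M)^{-1}\}_{jj}^{1/2}\ge1 .$$

Throughout, $C$ and $c$ are positive absolute constants whose values may change, and $\operatorname{rms}(v)=(k^{-1}\sum_iv_i^2)^{1/2}$ for $v\in\mathbb R^k$. Powers, minima and inequalities of vectors are coordinatewise.

## 2. Coverage criteria after selection

Suppose a model $M$ of size $k\ge1$ is selected and intervals $I=(I_j)_{j\in M}$ are reported. Their *false coverage proportion* is
$$\operatorname{FCP}(I)=\frac1k\,\#\{j\in M:\beta_j^M\notin I_j\}.$$
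Its expectation, counting the empty model as zero, is the false coverage rate of Benjamini and Yekutieli (2005). Conditional coverage is one way to control that rate (Lee et al., 2016, Lemma 2.1). Our aim is to estimate the realized proportion itself.

The only property of the noise that we need uniformly over models is the following.

**Lemma 2.1.** *Let $0<\delta<1$ and $U_k^2=4\log\{4p/(k\delta)\}$. With probability at least $1-\delta$, every nonempty $M$ satisfies*
$$\operatorname{rms}\{(X_M^T\varepsilon)^2\}\le U_{|M|}^2. \tag{2.1}$$

*Proof.* Put $w_i=\exp\{1+(X_i^T\varepsilon)^2/4\}$, so that $w_i\ge e$ and $\mathbb Ew_i=e\sqrt2<4$. By Markov's inequality, $\sum_{i\le p}w_i\le4p/\delta$ with probability at least $1-\delta$. Since $\log^2$ is concave and increasing on $[e,\infty)$, Jensen's inequality gives $k^{-1}\sum_{i\in M}\log^2w_i\le\log^2\{4p/(k\delta)\}$ whenever $|M|=k$. ∎

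Measure the conditioning of the selected model by
$$\kappa=\max\{\|X_M^TX_M\|,\ \|(X_M^TX_M)^{-1}\|\},$$
which is observed. On the event (2.1), $\operatorname{rms}(\bar\beta^M-\beta^M)\le\kappa U_k$, so Chebyshev's inequality already gives conservative intervals. That bound is the same for every $\mu$, however. It cannot tell how large the errors really are, in which direction they point, or which variables carry them.

## 3. Outline of our approach

In Section 4 we note that, given the selected model and signs, the absolute lasso coefficients form a Gaussian vector restricted to an orthant.

In Section 5.1 we shave a small random amount off each coefficient, after selection has taken place. With the right auxiliary variables, the amounts removed are exactly independent truncated exponentials. Their logarithms act as a noisy second measurement of the targets, with an almost known noise distribution. Any one measurement is poor, but in Section 5.2 we deconvolve them collectively and estimate the FCP of any Lipschitz interval rule.

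Section 6 draws the consequences for the lasso. Theorem 6.1 estimates the FCP, Theorem 6.2 matches an oracle's length, and Theorem 6.3 estimates the distribution of the errors and calibrates the least squares intervals.

### 3.1. Related work

Kivaranovic and Leeb (2021) showed that the intervals of Lee et al. typically have infinite expected length. Shorter intervals can be obtained by conditioning on less (Liu, Markovic and Tibshirani, 2018), or by hybrid and locally simultaneous constructions (Andrews, Kitagawa and McCloskey, 2024; Zrnic and Fithian, 2024). These methods bound the probability of error but do not estimate the realized error proportion.

Another line of work randomizes the selection (Tian and Taylor, 2018; Panigrahi, Fry and Taylor, 2024) or splits the observation beforehand (Leiner et al., 2025; Neufeld et al., 2024). Neufeld, Perry and Witten (2026) give a review. Our holdout is inspired by such splitting, but it is formed afterward and leaves the selected model unchanged.

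The closest work in aim is empirical Bayes inference for selected parameters in sequence models (Efron, 2011; Zhao and Hwang, 2012; Woody, Padilla and Scott, 2022). Ignatiadis and Sun (2024) combine empirical Bayes with data fission, and our oracle comparison follows Robbins (1951). In those settings the observations are independent and the targets do not change with the model. For Gaussian random designs, the empirical law of the lasso is described by Bayati and Montanari (2012) and Celentano, Montanari and Wei (2023), and it is used for empirical Bayes selection by Hidmi and Weinstein (2026). We know of no earlier result that estimates the law of post-selection errors for general fixed designs.

We borrow two standard tools. One is Gaussian decoupling of a quadratic form, as in Bauerschmidt and Bodineau (2019). The other is the deconvolution kernel of Stefanski and Carroll (1990). Our lower bound adapts the argument of Carroll and Hall (1988) and Fan (1991).

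## 4. The selection event as an orthant

For $\lambda>0$, let $\hat\beta$ minimize $\frac12\|y-X\beta\|^2+\lambda\|\beta\|_1$, and let $\hat M$ and $\hat s$ be its support and signs. Under general position, $\hat\beta$ is unique and $X_{\hat M}$ has full column rank (Tibshirani, 2013). For a candidate pair $(M,s)$, set
$$Z=X_M\operatorname{diag}(s),\qquad G=Z^TZ,\qquad y_\perp=(I-ZG^{-1}Z^T)y,$$
$$b=G^{-1}(Z^Ty-\lambda\mathbf 1),\qquad \nu=G^{-1}(Z^T\mu-\lambda\mathbf 1).$$
The next lemma is Lemma 4.1 of Lee et al. (2016) in different coordinates.

**Lemma 4.1.** *Given $\hat M=M$, $\hat s=s$ and $y_\perp$, the vector $|\hat\beta_M|$ equals $b$ and has the law $N(\nu,G^{-1})$ conditioned on $b>0$. Moreover, $G(\nu-b)=-Z^T\varepsilon$ and*
$$\beta^M=\operatorname{diag}(s)(\nu+\lambda G^{-1}\mathbf 1),\qquad \bar\beta^M=\operatorname{diag}(s)(b+\lambda G^{-1}\mathbf 1).$$

*Proof.* By the KKT conditions, $(M,s)$ is selected exactly when $b>0$ and $\|X_{-M}^T(y-Zb)\|_\infty\le\lambda$. Since $y-Zb=y_\perp+\lambda ZG^{-1}\mathbf 1$, the second condition involves only $y_\perp$. Before conditioning, $b\sim N(\nu,G^{-1})$ is independent of $y_\perp$. The identities follow from the definitions. ∎

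An interval for $\beta_j^M$ is therefore an interval for $\nu_j$, up to a known shift and reflection. We identify the two from now on.

## 5. Gaussian vectors restricted to an orthant

In this section $G$ is any positive definite $k\times k$ matrix with unit diagonal, $k\ge3$, and $\kappa=\max(\|G\|,\|G^{-1}\|)$. We write $c_{ji}$ for the entries of $G^{-1}$. We observe $b\sim N(\nu,G^{-1})$ conditioned on $b>0$, and put $h=G\nu$ and $u=h-Gb$.

### 5.1. A holdout inside the observation

Let $K=2\kappa$, choose $R\ge K$, and put $\Delta=R/K$ and $\tau=R^2/K$. Note that $\tau\ge R\ge2$. Independently of $b$ and of each other, draw $\xi\sim N(0,KI-G)$ and i.i.d. variables $d_1,\dots,d_k$ with density
$$q(t)\propto\exp(-Rt+Kt^2/2),\qquad 0\le t\le\Delta.$$
The exponent lies between $-Rt$ and $-Rt/2$, so
$$q(t)\le2Re^{-Rt/2}. \tag{5.1}$$
Define
$$z=(KI-G)b+\xi,\qquad a=b-d,\qquad x=\min(b,d),\qquad b^\circ=b-x=a_+ .$$
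We call $b^\circ$ the *coarse copy* and $x$ the *holdout*.

**Theorem 5.1.** *For every $\nu\in\mathbb R^k$ the following hold.*

1. *Given $z$, the $b_i$ are independent, and $b_i$ is $N((h_i+z_i)/K,\,1/K)$ conditioned to be positive.*
2. *Given $(z,a)$, the $x_i$ are independent, and $x_i$ has density proportional to $e^{-(R-\vartheta_i)x}$ on $(0,\ell_i)$, where*
$$\vartheta=h+z-Ka=u+\xi+Kd,\qquad \ell_i=\Delta-(a_i)_-\ge\Delta-d_i .$$

*Proof.* The density of $b$ on the orthant is proportional to $\exp(h^Tb-b^TGb/2)$. As a function of $b$, the density of $z$ given $b$ is proportional to $\exp\{z^Tb-b^T(KI-G)b/2\}$. Their product is
$$\prod_i\exp\{(h_i+z_i)b_i-Kb_i^2/2\},$$
which proves the first claim.

Observing $a$ multiplies this by $\prod_iq(b_i-a_i)$. The terms in $b_i^2$ cancel, leaving $\prod_ie^{-(R-\vartheta_i)b_i}$ on the box $(a_i)_+<b_i<a_i+\Delta$. Subtracting $(a_i)_+$ from $b_i$ gives the second claim. ∎

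If $\mathcal E$ is standard exponential and $\gamma_0$ is Euler's constant, then $\log\mathcal E+\gamma_0$ has mean zero and characteristic function
$$\varphi(t)=e^{\mathrm i\gamma_0t}\,\Gamma(1+\mathrm it),\qquad |\varphi(t)|^2=\frac{\pi t}{\sinh\pi t}.$$
Put $Y_i=R\{\log(Rx_i)+\gamma_0\}$. Without the truncation at $\ell_i$, this would equal $-R\log(1-\vartheta_i/R)\approx\vartheta_i$ plus $R$ times a copy of $\log\mathcal E+\gamma_0$. We are thus led to the statistic
$$\tilde\nu=b+G^{-1}(Y-\xi-Kd)=\nu+G^{-1}(Y-\vartheta). \tag{5.2}$$
The first expression is computable from the data. The second shows that $\tilde\nu$ is a noisy measurement of $\nu$.

To make this precise, let $\nu^*=\mathbb E[\tilde\nu\mid z,a]$, and let $\psi_i$ be the characteristic function of $\log x_i-\mathbb E[\log x_i\mid z,a]$ given $(z,a)$. Call $i$ *regular* if $\vartheta_i\le R/2$ and $\ell_i\ge\Delta/2$. Set $\chi_i=e^{-\tau/16}$ if $i$ is regular, and $\chi_i=1$ otherwise.

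**Lemma 5.2.**

1. *Given $z$, the $\chi_i$ are independent and $\mathbb E[\chi_i\mid z]\le6e^{-\tau/32}$.*
2. *For an absolute constant $C_1$ and all $t$, $|\psi_i(t)-\varphi(t)|\le C_1t^2\chi_i$.*
3. *With probability at least $1-C/k$,*
$$\operatorname{rms}(d)\le \frac CR,\qquad \operatorname{rms}(\xi^2)\le C\kappa,\qquad \operatorname{rms}(\nu^*-\nu)\le \frac{C\kappa\{\operatorname{rms}(u^2)+\kappa\}}R .$$

*Proof.* (1) Given $z$, the pairs $(b_i,d_i)$ are independent, and $\chi_i$ depends only on the $i$th pair. The variable $v_i=h_i+z_i-Kb_i$ is $N(0,K)$ conditioned on an upper bound, which can only reduce its upper tail. Since $\vartheta_i=v_i+Kd_i$, an irregular coordinate has $v_i>R/4$ or $d_i>\Delta/4$. These events have conditional probabilities at most $e^{-\tau/32}$ and $4e^{-\tau/8}$.

(2) A regular coordinate has $(R-\vartheta_i)\ell_i\ge\tau/4\ge1/2$. Apply Lemma A.1(3) in the Appendix.

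(3) Let $m_i=\mathbb E[Y_i\mid z,a]$. For regular $i$, Lemma A.1(3) and the bound $|\log(1-t)+t|\le t^2$ for $t\le1/2$ give
$$|m_i-\vartheta_i|\le\vartheta_i^2/R+CR\chi_i .$$
For any $i$, Lemma A.1(2) together with $R(\Delta-d_i)\le R\ell_i\le\tau$ gives $|m_i|\le|\vartheta_i|+CRH_i$, where
$$H_i=1+\log\tau+\log_+\frac1{R(\Delta-d_i)} .$$
Since $2|\vartheta_i|\le\vartheta_i^2/R+R$, in both cases
$$|m_i-\vartheta_i|\le(\vartheta_i^2+D_i)/R,\qquad D_i=CR^2\chi_iH_i .$$

By (5.1), $Rd_i$ has bounded density, so $\mathbb EH_i^8\le C(1+\log\tau)^8$. Cauchy–Schwarz, part (1) and $R\le\tau$ then yield
$$\mathbb E[D_i^4\mid z]\le C\tau^8(1+\log\tau)^4e^{-\tau/64}\le C .$$
The $D_i$ are independent given $z$, so Chebyshev's inequality gives $\operatorname{rms}(D)\le C$ with probability at least $1-C/k$.

With the same probability, (5.1) gives $\operatorname{rms}(d^2)\le C/R^2$. We also have $\operatorname{rms}(\xi^2)\le CK$, because the Gaussian Poincaré inequality bounds the variance of $k^{-1}\sum_i\xi_i^4$ by $CK^4/k$. Hence $\operatorname{rms}(\vartheta^2)\le C\{\operatorname{rms}(u^2)+\kappa\}$. The result follows from $\nu^*-\nu=G^{-1}(m-\vartheta)$. ∎

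### 5.2. Estimating the false coverage proportion

A *rule* assigns to each $b\in[0,\infty)^k$ intervals $I_j=[f_j(b),g_j(b)]$ for the $\nu_j$. It is *$L$-Lipschitz* if the vector-valued maps $f$ and $g$ are $L$-Lipschitz in Euclidean norm. For real $t$, write $I^t$ for the rule with intervals $[f_j-t,\,g_j+t]$, understood to be empty if the endpoints cross.

Given $U\ge2$, choose the tuning parameters
$$A=\max_j\sum_i|c_{ji}|,\qquad \Lambda=\max\Big\{(\log k)^{1/4},\Big(\frac{\log k}A\Big)^{1/2}\Big\},\qquad R=\kappa U\Lambda,\qquad \Omega=\frac{c_0\Lambda}{\kappa^2U},$$
where the absolute constant $c_0$ is fixed in the proof below. Since $A\ge1$, we have $\Lambda\le\sqrt{\log k}$.

Let $V$ have density $p_V(v)=\frac3{8\pi}\{\sin(v/4)/(v/4)\}^4$. It has variance 12, and its characteristic function $\phi_V$ vanishes outside $[-1,1]$. Define the real-valued functions
$$Q_j(v,v')=\frac1{2\pi}\int_{-\Omega}^{\Omega}\frac{e^{\mathrm i\omega v}-e^{\mathrm i\omega v'}}{\mathrm i\omega}\;\frac{\phi_V(\omega/\Omega)}{\prod_i\varphi(\omega Rc_{ji})}\,d\omega .$$
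Our estimator of $\operatorname{FCP}(I)$ is
$$\hat F(I)=1-\frac1k\sum_jQ_j\big(\tilde\nu_j-f_j(b^\circ),\ \tilde\nu_j-g_j(b^\circ)\big).$$

**Theorem 5.3.** *Let $\mathcal R$ be a family of at most $\exp(k^{1/4})$ rules, each $L$-Lipschitz. For every $\nu$, there is an event of probability at least $1-Ck^{-1/2}$ on which the following holds. If $\operatorname{rms}(u^2)\le U^2$, then for all $I\in\mathcal R$ and all $t>0$,*
$$\operatorname{FCP}(I^{t})-\gamma(t)\ \le\ \hat F(I)\ \le\ \operatorname{FCP}(I^{-t})+\gamma(t), \tag{5.3}$$
*where*
$$\gamma(t)=C\Big\{\Big(\frac{\kappa^2U+L}{\Lambda t}\Big)^2+\frac1{\log k}\Big\}.$$

*Proof.* Put $S=\Omega R\kappa=c_0\Lambda^2$ and $t_{ji}=\omega Rc_{ji}$. For $|\omega|\le\Omega$, both $\sum_it_{ji}^2$ and $\sum_jt_{ji}^2$ are at most $(\omega R\kappa)^2\le S^2$, and $\sum_i|t_{ji}|\le SA$. The formula for $|\varphi|$ gives $1/|\varphi(t)|\le e^{2|t|}$ and, for an absolute constant $C_2$,
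$$(1+C_1t^2)/|\varphi(t)|\le\exp\{C_2\min(t^2,|t|)\}.$$
Take $c_0=\min\{1/64,\,1/(40C_2)\}$. By the choice of $\Lambda$, $\min(S^2,SA)\le c_0\log k$, so
$$\prod_i\frac{1+C_1t_{ji}^2}{|\varphi(t_{ji})|}\le k^{1/40}. \tag{5.4}$$
Also $\tau\ge2\Lambda^2\ge2\sqrt{\log k}$, and hence $2S\le\tau/64$.

We compare $\hat F(I)$ with
$$F^*(I)=\frac1k\sum_j\mathbb P_V\big\{\nu_j^*+V/\Omega\notin[f_j(b^\circ),g_j(b^\circ)]\big\},$$
where the probability is over $V$ alone.

*Step 1: bias.* Given $(z,a)$, the coarse copy is fixed, and by (5.2) the characteristic function of $\tilde\nu_j$ is $e^{\mathrm i\omega\nu_j^*}\prod_i\psi_i(t_{ji})$. If every $\psi_i$ equalled $\varphi$, Fourier inversion would give $\mathbb E[\hat F(I)\mid z,a]=F^*(I)$. In general, Lemma 5.2(2) shows that for every rule
$$\big|\mathbb E[\hat F(I)\mid z,a]-F^*(I)\big|\le B:=\frac1{\pi k}\sum_j\int_{-\Omega}^\Omega\frac{\Pi_j(\omega)-1}{|\omega|}\,d\omega,$$
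where
$$\Pi_j(\omega)=\prod_i\Big(1+\frac{C_1t_{ji}^2\chi_i}{|\varphi(t_{ji})|}\Big).$$

Irregular coordinates are rare enough to offset the division by $\varphi$. Indeed, $1/|\varphi(t_{ji})|\le e^{2S}\le e^{\tau/64}$, so Lemma 5.2(1) gives
$$\mathbb E[\Pi_j(\omega)\mid z]\le\exp\{6C_1e^{-\tau/64}(\omega R\kappa)^2\}.$$
The exponent is bounded by an absolute constant because $S\le\tau$. Therefore
$$\mathbb E[B\mid z]\le CS^2e^{-\tau/64}\le C/\tau^2\le C/\log k .$$

By (5.4), changing one $\chi_i$ within $[0,1]$ changes $\Pi_j$ by at most $C_1t_{ji}^2k^{1/40}$. It therefore changes $B$ by at most $CS^2k^{1/40-1}\le Ck^{-0.95}$. The Efron–Stein inequality gives $\operatorname{Var}(B\mid z)\le Ck^{-0.9}$. Chebyshev's inequality, with deviation $k^{-1/5}$, now gives $B\le C/\log k$ with probability at least $1-Ck^{-1/2}$.

*Step 2: fluctuation.* By (5.4), each partial derivative of $Q_j$ is at most $\Omega k^{1/40}/\pi$ in absolute value. Given $(z,a)$, it follows from (5.2) that $\hat F(I)$ is a function of $(\log x_i)_i$ with Lipschitz constant at most
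$$k^{-1}\cdot R\kappa\cdot\sqrt k\,\Omega k^{1/40}\le Ck^{-0.45}.$$
By Theorem 5.1 and Lemma A.1(1), the $\log x_i$ are $e$-Lipschitz functions of independent standard Laplace variables. Any 1-Lipschitz function of such variables differs from its mean by more than $v$ with probability at most $Ce^{-cv}$, in every dimension (Bobkov and Ledoux, 1997). Hence
$$\big|\hat F(I)-\mathbb E[\hat F(I)\mid z,a]\big|\le k^{-1/10}\quad\text{for all }I\in\mathcal R,$$
except with probability at most $C\exp(k^{1/4}-ck^{0.35})\le Ck^{-1/2}$.

*Step 3: comparison with the FCP.* Let
$$\rho_j=|\nu_j^*-\nu_j|+|f_j(b)-f_j(b^\circ)|+|g_j(b)-g_j(b^\circ)|+|V|/\Omega .$$
Suppose the event of Lemma 5.2(3) holds and $\operatorname{rms}(u^2)\le U^2$. Since $x\le d$,
$$\Big(\frac1k\sum_j\mathbb E_V\rho_j^2\Big)^{1/2}\le C\Big\{\frac{\kappa(U^2+\kappa)+L}R+\frac1\Omega\Big\}\le \frac{C(\kappa^2U+L)}\Lambda .$$
Whenever $\rho_j\le t$,
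$$\nu_j\in I_j^{-t}\ \Longrightarrow\ \nu_j^*+V/\Omega\in[f_j(b^\circ),g_j(b^\circ)]\ \Longrightarrow\ \nu_j\in I_j^{t}.$$
Markov's inequality for $\rho_j^2$ gives (5.3) with $F^*$ in place of $\hat F$. Steps 1 and 2 complete the proof. ∎

## 6. Intervals for the selected coefficients

We return to the lasso and write $k=|\hat M|$. A rule, and the family $\mathcal R$, may now depend in any measurable way on the model, the signs and $y_\perp$. Only the dependence on $b$ must be Lipschitz. For instance, intervals of model-dependent width centered at $\bar\beta^M$ or at $\hat\beta_M$ have $L=1$.

We compute $\hat F$ with $U=U_k$. This takes one lasso fit, standard operations on the matrix $G$, and $k$ one-dimensional integrals per rule.

**Theorem 6.1.** *Let $\mathcal R$ contain at most $\exp(k^{1/4})$ rules, each $L$-Lipschitz. For all $n,p,X,\mu,\lambda$, all $0<\delta<1$ and all $k_0\ge3$,*
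$$\mathbb P\big\{k\ge k_0\text{ and (5.3) fails for some }I\in\mathcal R,\ t>0\big\}\le\delta+Ck_0^{-1/2}.$$
*Conditionally on any selected model and signs with $k\ge3$, the probability that (2.1) holds and (5.3) fails is at most $Ck^{-1/2}$.*

*Proof.* Condition on $(\hat M,\hat s,y_\perp)$. By Lemma 4.1, Theorem 5.3 applies with $u=-Z^T\varepsilon$, and its hypothesis on $u$ is (2.1). Averaging over $y_\perp$ gives the second claim. Averaging over the model and signs and using Lemma 2.1 gives the first. ∎

Because (5.3) holds for all rules at once, we may use $\hat F$ to choose among them. Let $\operatorname{len}(I)$ be the average length of the intervals in $I$. Fix $t>0$, possibly depending on the model, and write $\gamma=\gamma(t)$. Among the rules $I\in\mathcal R$ with $\hat F(I^t)\le\alpha-\gamma$, take one of least average length and report $\hat I=I^{2t}$. If no rule qualifies, report the whole line.

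**Theorem 6.2.** *Outside an event of probability at most $\delta+Ck_0^{-1/2}$, if $k\ge k_0$ then*
$$\operatorname{FCP}(\hat I)\le\alpha$$
*and*
$$\operatorname{len}(\hat I)\le4t+\min\{\operatorname{len}(I):I\in\mathcal R,\ \operatorname{FCP}(I)\le\alpha-2\gamma\}.$$

*Proof.* Apply Theorem 6.1 to the family $\{I^t:I\in\mathcal R\}$. A rule that qualifies has $\operatorname{FCP}(I^{2t})\le\hat F(I^t)+\gamma\le\alpha$. A rule with $\operatorname{FCP}(I)\le\alpha-2\gamma$ has $\hat F(I^t)\le\alpha-\gamma$, so it qualifies. ∎

The minimum is the length achieved by an oracle who sees $\beta^{\hat M}$ before choosing a rule. To read the bound, keep $\kappa$, $L$ and $\delta$ fixed.

- If $k\asymp p$, then $t=(\log k)^{-1/6}$ makes both the excess length and $\gamma$ of order at most $(\log k)^{-1/6}$.
- For any $k\to\infty$ and fixed $\gamma$, the excess length is $O(\sqrt{\log(ep/k)}/\Lambda)$. This is of smaller order than the worst-case adjustment $\kappa U_k$ of Section 2.
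- If $k\ge p^c$ and $A$ is bounded, the excess length at fixed $\gamma$ is bounded.

The family can be nonparametric. Let $W_j$ be $(\hat\beta_j,\bar\beta_j^M,\mathrm{se}_j)$ clipped to a fixed cube, and consider all rules
$$[\bar\beta_j^M+\mathsf f(W_j),\ \bar\beta_j^M+\mathsf g(W_j)]$$
with $\mathsf f\le\mathsf g$ 1-Lipschitz and uniformly bounded. These rules can shrink, shift and vary in width. For $t=(\log k)^{-1/6}$, they have a sup-norm $t$-net of size $\exp\{O(t^{-3})\}=k^{o(1)}$. Taking $\mathcal R$ to be this net, with each rule enlarged by $t$, matches the oracle over the whole class at a further cost of $4t$.

We can also estimate the distribution of the errors. Let
$$T_j=\frac{\bar\beta_j^{\hat M}-\beta_j^{\hat M}}{\mathrm{se}_j},\qquad \mathbb G(q)=\frac1k\,\#\{j\in\hat M:T_j\le q\}.$$

**Theorem 6.3.** *Fix $\alpha,\pi_0\in(0,1)$ and $\kappa_0\ge1$. There are statistics $\hat{\mathbb G}$ and $\hat q$ with the following property. Uniformly over $n,X,\mu,\lambda$, with probability tending to one as $p\to\infty$, if $k\ge\pi_0p$ and $\kappa\le\kappa_0$ then*
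$$\sup_q|\hat{\mathbb G}(q)-\mathbb G(q)|\le(\log p)^{-1/7}$$
*and*
$$\big|\operatorname{FCP}(\bar\beta^{\hat M}\pm\hat q\,\mathrm{se})-\alpha\big|\le(\log p)^{-1/7}.$$

*Proof.* Implied constants may depend on $\pi_0$ and $\kappa_0$. Take $\delta=1/\log p$ and $t=(\log p)^{-1/6}$. Then $U^2=O(\log\log p)$ and $\gamma(t)=O(U^2t)$.

For $q$ in the grid $t\mathbb Z\cap[-k,k]$, let $I(q)$ be the rule
$$[\bar\beta_j^M-q\,\mathrm{se}_j,\ \bar\beta_j^M+k\,\mathrm{se}_j],$$
and set $\hat{\mathbb G}(q)=1-\hat F(I(q))$. For other $q$, use the nearest grid point. On (2.1), $\max_j|T_j|\le\kappa U\sqrt k<k-2$ for large $p$. Since $\mathrm{se}_j\ge1$, Theorem 6.1 gives, at every grid point,
$$\mathbb G(q-t)-\gamma(t)\le\hat{\mathbb G}(q)\le\mathbb G(q+t)+\gamma(t).$$

It remains to show that $\mathbb G$ has small increments. Condition on the selection, $y_\perp$ and $z$. By Theorem 5.1(1), the $T_j$ are independent. With $\eta_j=h_j+z_j$, the density of $b_j$ is at most $C\{\sqrt K+(\eta_j)_-\}$. This is clear for $\eta_j\ge0$. For $\eta_j<0$, the density is largest at zero, and the bound follows by integrating $e^{\eta_jv-Kv^2/2}$ over $0\le v\le1/(|\eta_j|+\sqrt K)$.

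Now $\eta_j=u_j+\xi_j+Kb_j$, so $(\eta_j)_-\le|u_j+\xi_j|$. By (2.1) and Lemma 5.2(3), the density bounds for the $T_j$ therefore average $O(U)$. Hoeffding's inequality and a union bound show that every grid cell contains a fraction $O(Ut)+k^{-1/4}$ of the $T_j$, with probability tending to one. Consequently
$$\sup_q|\hat{\mathbb G}(q)-\mathbb G(q)|=O(U^2t)=o\{(\log p)^{-1/7}\}.$$

Finally, let $\hat q$ be the least nonnegative grid point with $\hat{\mathbb G}(\hat q)-\hat{\mathbb G}(-\hat q)\ge1-\alpha$. It exists for large $p$ on the events above. Its minimality and the increment bound give an FCP of $\alpha+O(U^2t)$. ∎

A single estimated multiplier thus makes the ordinary least squares intervals asymptotically exact in false coverage proportion.

### 6.1. Optimality

When $k\asymp p$ and $\kappa$, $A$, $L$ and $\delta$ are fixed, (5.3) holds with any fixed tolerance $\gamma$ at resolution $t=O(1/\sqrt{\log p})$. This order cannot be improved, even for an orthogonal design.

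**Proposition 6.4.** *There is $c>0$ with the following property. For $X=I_p$ and $\lambda=1$, there is a constant rule $I$ such that every estimator $\hat F$ violates (5.3), with $t=c/\sqrt{\log p}$ and $c$ in place of $\gamma(t)$, with probability at least $1/2-o(1)$ for some $\mu$. The violation occurs on the event $k=p$.*

*Proof.* Put $\omega=2\sqrt{\log p}$ and $\mu_j=p+\theta_j$, where the $\theta_j$ are i.i.d. from one of the two densities
$$\pi_\pm(\theta)=\omega p_V(\omega\theta)(1\pm\sin2\omega\theta).$$
Under either prior, $k=p$ with probability tending to one.

The Fourier transform of $\pi_+-\pi_-$ and its derivative are bounded, and they vanish unless the frequency has modulus in $[\omega,3\omega]$. Let $D$ be the convolution of $\pi_+-\pi_-$ with the standard normal density. By Cauchy–Schwarz and Plancherel,
$$\|D\|_1\le C(\|\hat D\|_2+\|\hat D'\|_2)\le C\omega^{3/2}e^{-\omega^2/2}=o(1/p).$$
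The two laws of $y$ are therefore $o(1)$ apart in total variation.

Let $J=[0,\pi/(2\omega)]$ and $I_j=p+J$. The difference $\pi_+(J)-\pi_-(J)$ is a positive absolute constant, and both densities are at most $\omega$. For small $c$, it follows that $\pi_+(J^{-t})-\pi_-(J^t)>3c$. By the law of large numbers, (5.3) then confines $\hat F$ to disjoint deterministic ranges under the two priors, with probability tending to one. Its two success probabilities sum to at most $1+o(1)$. ∎

For general well-conditioned designs we obtain only the resolution $(\log p)^{-1/4}$. We have not closed the gap between the two exponents.

## 7. An example

Let $m$ be a power of two and $O$ an orthogonal $m\times m$ matrix with entries $\pm m^{-1/2}$. Take $n=p=2m$, $\lambda=1$, and
$$X=\begin{pmatrix}I&\frac12O\\0&\frac{\sqrt3}2I\end{pmatrix},\qquad \mu=\begin{pmatrix}m\mathbf 1\\-O^T\mathbf 1/\sqrt3\end{pmatrix}.$$
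The eigenvalues of $X^TX$ are $1/2$ and $3/2$, so every model has $\kappa\le2$. The first $m$ variables have very strong signals.

**Proposition 7.1.** *For each $j\le m$, the level $1-\alpha$ interval of Lee et al. for $\beta_j^{\hat M}$ has length at least $2m^{1/3}$ with probability at least $1-\alpha-o(1)$. This holds whether or not one conditions on the signs. The intervals of Theorem 6.3 have lengths $O_P(1)$.*

*Proof.* Split $y=(y^{(1)},y^{(2)})$, and let $w=\frac{\sqrt3}2y^{(2)}+\frac12O^T\mathbf 1$. The $w_i$ are i.i.d. $N(0,3/4)$. The KKT conditions give
$$\hat\beta^{(2)}=\tfrac43\operatorname{sign}(w)(|w|-1)_+,\qquad \hat\beta^{(1)}=y^{(1)}-\mathbf 1-\tfrac12O\hat\beta^{(2)},$$
provided the second vector is positive. With probability tending to one it is, both at $y$ and at all the perturbed points used below.

Let $J=\{i:|w_i|>1\}$. The contrast defining $\beta_j^{\hat M}$ is $\eta=\big(e_j,\ -(O_{ji}1\{i\in J\})_i/\sqrt3\big)$, and $1\le\|\eta\|^2\le4/3$. Replacing $y$ by $y+v\eta$ changes $w_i$ by $-vO_{ji}/2$ for $i\in J$ and leaves the other $w_i$ fixed.

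With probability tending to one, no $|w_i|$ is within $m^{-2}$ of 1, and for each sign some $i$ has
$$\pm\operatorname{sign}(O_{ji})\,w_i\in(1,\,1+m^{-0.9}).$$
The model and signs are then unchanged for $|v|\le m^{-3/2}$, while the model changes for all $2m^{-0.4}\le|v|\le\sqrt m$. So the truncation set has a near part, of measure at least $m^{-3/2}$ and within $O(m^{-0.4})$ of $\eta^Ty$. The rest of it is at distance at least $\sqrt m$.

For hypothesized means $\theta$ with $|\theta-\eta^Ty|\le m^{1/3}$, the far part has relative Gaussian mass $o(1)$, and the density is constant on the near part up to a factor $1+o(1)$. The truncated Gaussian pivot therefore varies by $o(1)$ over this range of $\theta$.

The true target lies in the range with probability tending to one, because $\eta^T\varepsilon$ is a sum of independent centered terms with total variance at most $4/3$. At the true target the pivot is uniform (Lee et al., 2016, Theorems 5.2 and 5.3). With probability $1-\alpha-o(1)$, the interval thus contains the entire range.

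For the last claim, Lemma 2.1 gives $\operatorname{rms}(T)=O_P(1)$. By Theorem 6.3, a fraction $\alpha+o_P(1)$ of the $|T_j|$ exceed $\hat q$, so $\hat q=O_P(1)$. ∎

## 8. Extensions

### 8.1. Estimated noise level

Suppose $\sigma=1$ but the procedure standardizes by an estimate $\hat\sigma$, which may depend on the data in any way. Assume the rules do not involve $\hat\sigma$ and their endpoints stay within $B_0$ of the least squares estimates. The first argument of $Q_j$ becomes
$$\frac{b_j-f_j(b-\min(b,\hat\sigma d))}{\hat\sigma}+\{G^{-1}(Y-\xi-Kd)\}_j,\qquad Y=R\{\log(R\min(b/\hat\sigma,d))+\gamma_0\},$$
and the second changes in the same way.

For $|\hat\sigma-1|\le1/2$, on the event of Lemma 5.2(3), these arguments move by at most $C(\kappa R+B_0+L)|\hat\sigma-1|$ in root mean square. By the derivative bound in Step 2, $\hat F$ moves by at most
$$Ck^{1/20}(1+B_0+L)\,|\hat\sigma-1| .$$
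A relative error of $O_P(k^{-1/10})$ in $\hat\sigma$ is therefore negligible when $B_0$ and $L$ are bounded.

### 8.2. Data-driven penalty

The event (2.1) does not depend on $\lambda$. A union bound shows that Theorems 6.1 and 6.2 hold simultaneously over any fixed grid of $N$ penalties, with failure probability at most $\delta+CNk_0^{-1/2}$. The penalty may then be chosen from the grid by cross-validation, or even after inspecting the intervals.

## 9. Conclusion

A large, well-conditioned lasso model retains enough information to estimate the errors made in selecting it. This allows intervals to be calibrated to the actual mean vector and to compete with an oracle, without randomizing the selection or assuming a random design.

The guarantee concerns the proportion of errors, not the conditional coverage of each interval. The constants are not optimized, and the results are informative only for large models. The exact holdout of Theorem 5.1 holds in every dimension and may be useful for other questions about the selected model.

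## Appendix: The logarithm of a truncated exponential

**Lemma A.1.** *Let $x$ have density proportional to $e^{-rx}$ on $(0,\ell)$, where $r\in\mathbb R$ and $\ell>0$. Let $W=\log x$, and let $\psi$ be the characteristic function of $W-\mathbb EW$.*

1. *$W$ has the law of an $e$-Lipschitz function of a standard Laplace variable.*
2. *$|\mathbb EW-\log\min(\ell,1/r_+)|\le C$.*
3. *$|\psi(t)-\varphi(t)|\le Ct^2$. If $r\ell\ge1/2$, then also*
$$|\psi(t)-\varphi(t)|\le Ct^2e^{-r\ell/4},\qquad |\mathbb EW+\log r+\gamma_0|\le Ce^{-r\ell/4}.$$

*Proof.* (1) Let $f$ and $F$ be the density and distribution function of $x$. If $rx\le1$, then $F(x)\le e\,xf(x)$. If $rx>1$, then $1-F(x)\le f(x)/r\le xf(x)$. So the density of $W$ at $\log x$, which is $xf(x)$, is at least $e^{-1}\min\{F(x),1-F(x)\}$. The Laplace density at the corresponding quantile equals this minimum. The increasing map between the two laws therefore has derivative at most $e$.

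(2) Rescale so that $\ell=1$. The law of $x$ decreases stochastically in $r$, so for $r\le1$ the mean $\mathbb EW$ lies between its value at $r=1$ and zero. For $r\ge1$, $rx$ is a standard exponential conditioned to be less than $r$. It lies stochastically between the cases $r=1$ and $r=\infty$.

(3) By (1), $\operatorname{Var}W\le C$. Both $\psi$ and $\varphi$ are characteristic functions of centered variables, so each is within $Ct^2$ of 1.

Now suppose $r\ell\ge1/2$. By memorylessness, $\mathcal E'=\mathcal E\bmod r\ell$ has the law of $rx$. It equals $\mathcal E$ except with probability $e^{-r\ell}$, and both logarithms have bounded fourth moments. Cauchy–Schwarz gives
$$\|\log\mathcal E-\log\mathcal E'\|_2\le Ce^{-r\ell/4},$$
which proves the bound on the mean.

Let $N$ and $N'$ be the two centered logarithms. The function $v\mapsto e^{\mathrm itv}-1-\mathrm itv$ has derivative of modulus at most $t^2|v|$. Hence
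$$|\psi(t)-\varphi(t)|\le t^2\,\mathbb E\{(|N|+|N'|)\,|N-N'|\}\le Ct^2e^{-r\ell/4}.\qquad∎$$
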